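\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\vv}{\mathsf{v}}

\begin{document}
\title{Relaxation of the cluster algorithm in the fully frustrated Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the plaquette cluster algorithm for the fully frustrated Ising
model on the periodic $L\times L$ lattice relaxes at a rate bounded below
independently of $L$ at every temperature $T=1/\beta>0$. One step contracts
relative entropy by a factor $1-ce^{-8\beta}$ with an absolute constant $c>0$.
Thus at fixed temperature $O(\ln L)$ steps reach equilibrium from any start.
The exponent $8\beta$ is optimal. The proof combines the winding numbers of the
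clusters with an inequality for minors of orthogonal matrices. At $T=0$ we show
that the algorithm with random-site Metropolis sweeps is ergodic and has
autocorrelation times polynomial in $L$.
\end{abstract}

\section{Introduction}

For ferromagnets the cluster method of Swendsen and Wang \cite{sw} is by now
supported by rigorous results. Its mixing time is polynomial for the Ising model
on any graph \cite{gj}. On the lattice it contracts entropy at a constant rate
whenever strong spatial mixing holds \cite{bc}. Recently optimal bounds have
also been obtained by revealing the bonds gradually \cite{cj}.

For frustrated systems the standard example is the algorithm of Kandel, Ben-Av,
and Domany \cite{kbd} for the fully frustrated square lattice. Kerler and
Rehberg \cite{kr} identified its best freezing rule numerically and classified
its clusters at $T=0$. These are noncontractible loops, even in number, with a
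common pair of coprime winding numbers. The speed of the algorithm, however,
has been assessed by simulation \cite{kbd,kr,ch}. We know of no published upper
bound on its autocorrelation times at low temperature. Coddington and Han
\cite{ch} noted that even ergodicity at $T=0$ rested on an unproved assumption.

Here we turn the topological classification into such bounds. At $T>0$ there
are three classes of winding numbers modulo 2, and if any one of them is
excluded the bond probabilities become determinants. This restricts the
correlations between plaquettes uniformly in temperature and lattice size,
whichever bonds have already been frozen. To pass from correlations to dynamics
we use the localization method of Chen and Eldan \cite{ce} in the form
associated with the field dynamics of Ref.~\cite{cf}. Its application to
ferromagnets in Ref.~\cite{cj} is the earlier work closest in method.

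Sec.~II defines the algorithm and states the results. Sec.~III derives the
determinants and Sec.~IV the bounds on correlations. Sec.~V completes the
analysis for $T>0$, and Sec.~VI treats $T=0$.

\section{Algorithm and results}

The lattice is periodic with even $L\ge4$. All couplings have modulus $\beta$,
and those on the vertical links of even columns are antiferromagnetic. The
$n=L^2/2$ plaquettes $\alpha$ whose lower left corner has an even coordinate sum
are called shaded. A shift by one row carries all results over to the other
checkerboard.

Each plaquette has one or three unsatisfied links. Hence in exactly one of its
two pairs of parallel links both links are in the same condition. We write
$s_\alpha=\hh$ if both horizontal links are satisfied and $s_\alpha=\bar\hh$ if
both are unsatisfied, and use $\vv,\bar\vv$ for the vertical links. The
distribution of spins is
\[
\mu(\sigma)\propto p^{\,\bar n(s)},\qquad p=e^{-4\beta},
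\]
where $\bar n(s)$ counts the barred entries of $s$.

With independent random numbers $u_\alpha$, uniform in $[0,1]$, we put
\begin{equation}
y^\theta_\alpha=
\begin{cases}
s_\alpha&\text{if } s_\alpha\in\{\hh,\vv\}\text{ and }u_\alpha>\theta,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The bond configuration is $\eta=y^p$. A cluster step freezes the pair of links
named by $\eta_\alpha$, deletes the plaquettes with $\eta_\alpha=0$, and flips
each cluster independently with probability $1/2$. This is the partition P1
with the flipping rule SW of Ref.~\cite{kr}.

Let $P$ and $E$ refer to the joint distribution of $\sigma$ and $u$. A deleted
plaquette has joint weight $p$ in each of its four states. Given $\eta$, the
spins are therefore uniform among those satisfying the frozen links, and the
transition matrix acts as
\begin{equation}
Wf=E\big[E[f|\eta]\,\big|\,\sigma\big].
\label{W}
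\end{equation}
It is self-adjoint with $0\le W\le1$ for the inner product $(f,g)=E[fg]$. We
denote its spectral gap by $\Delta$ and the relative entropy of a distribution
$\nu$ by $K(\nu)=\sum_\sigma\nu(\sigma)\ln(\nu(\sigma)/\mu(\sigma))$.

The main result is that \emph{for all $0<\beta<\infty$, all even $L\ge4$, and all
$\nu$,}
\begin{equation}
K(\nu W)\le(1-\gamma)K(\nu),\qquad \gamma=2\times10^{-6}\,e^{-8\beta}.
\label{main}
\end{equation}

Expanding to second order around $\nu=\mu$ gives $\Delta\ge\gamma$. Thus the
normalized autocorrelation function of any observable and its autocorrelation
times obey
\begin{equation}
|\rho(t)|\le(1-\gamma)^t,\qquad \tau_{exp},\ \tau_{int}\le1/\gamma .
\label{tau}
\end{equation}
Since $\mu(\sigma)\ge p^n2^{-L^2}$, we have $K(\nu)\le(1+2\beta)L^2$. By
Pinsker's inequality the total variation distance from equilibrium is then at
most $\epsilon$, for any start, once
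\begin{equation}
t\ge\gamma^{-1}\ln\big((1+2\beta)L^2/\epsilon^2\big).
\label{mix}
\end{equation}
An update which preserves $\mu$ increases neither $K$ nor the norm. Therefore
(\ref{tau}) and (\ref{mix}) remain true with any Metropolis sweeps inserted, and
with alternating or random checkerboards.

The dependence on temperature cannot be improved, because \emph{for the cluster
step with a fixed checkerboard}
\begin{equation}
\Delta\le 2e^{-4\beta}\qquad\text{\emph{and}}\qquad \Delta\le C_L\,e^{-8\beta},
\label{sharp}
\end{equation}
where $C_L$ depends on $L$ only. Hence $\sup_L\Delta^{-1}$ is of exact order
$e^{8\beta}$.

At $T=0$, where $\mu$ is uniform on the ground states, let a full sweep consist
of a cluster step and $L^2$ Metropolis updates at random sites. \emph{This
algorithm is ergodic, and for all observables}
\begin{equation}
\tau_{exp},\ \tau_{int}\le C L^{17/2}.
\label{zero}
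\end{equation}
Here and below $C$ stands for absolute constants.

\section{Winding numbers and bond probabilities}

We direct the links in row $x_2$ to the right or left according as $x_2$ is even
or odd, and those in column $x_1$ up or down according as $x_1$ is even or odd.
This is the Manhattan orientation \cite{ka}. In a shaded plaquette all links run
from two opposite corners, the sources, to the other two, the sinks. Every site
is a source of one shaded plaquette and a sink of another. By a loop we mean a
directed self-avoiding closed path.

\emph{A loop is frustrated if and only if it is contractible.} To see this, draw
each link as a quarter circle in its shaded plaquette, with tangent
$((-1)^{x_2},(-1)^{x_1})$ at the site $(x_1,x_2)$. These arcs meet only at
sites, so a loop becomes a simple closed curve with continuous tangent. The
tangent passes through the upward direction once on each upward link and on no
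other link. The upward links are just the antiferromagnetic ones. Their number
thus has the parity of the rotation number of the tangent. For a contractible
simple curve the rotation number is $\pm1$ by Hopf's theorem. For a
noncontractible one it is $0$, since such a curve is isotopic to a straight one.

The class $c(\ell)\in\mathbb Z_2^2$ of a loop is its pair of winding numbers
modulo 2. Noncontractible loops have coprime winding numbers, and disjoint ones
have the same pair up to sign \cite{kr}. Hence $c=0$ exactly for contractible
loops, and a family of disjoint loops contains at most one nonzero class.

The pairs of links named by $s$ cover the sites by disjoint loops. A loop with
$\bar n(\ell)$ unsatisfied links admits two spin configurations or none.
Summing over the spins thus gives $s$ the weight
\begin{equation}
m(s)=p^{\,\bar n(s)}\prod_\ell\Big(1-\chi(c(\ell))\,(-1)^{\bar n(\ell)}\Big),
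\label{m}
\end{equation}
where $\chi(0)=1$ and $\chi(c)=-1$ for $c\ne0$.

For each of the three nonzero classes $j$ let $\chi_j$ be the character of
$\mathbb Z_2^2$ with kernel $\{0,j\}$. We define auxiliary weights $m_j\ge0$ by
using $\chi_j$ in (\ref{m}). Then
\begin{equation}
m_j(s)=m(s)\quad\text{if $s$ has no loop of class $j$.}
\label{agree}
\end{equation}

\emph{The auxiliary weights are determinants.} The treatment of signs here is in
the tradition of Kac and Ward \cite{kw}. A loop is homotopic to the polygon
through the centers of its shaded plaquettes, which crosses a row or column
exactly at the sites of the loop. Its class is therefore given by the parities
of its numbers of sites in column 0 and row 0. Consequently $\chi_j(c(\ell))$ is
the product of fixed signs attached to the sites of $\ell$.

Let $U(s)$ be the signed permutation matrix which moves each site along its
loop, with the sign of that site and a further minus sign for an unsatisfied
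link. The product in $m_j$ equals $\det(1-U(s))$. Apart from the site signs, the
block of $U$ from the sources to the sinks of $\alpha$ is $1,X,-1,-X$ for
$s_\alpha=\hh,\vv,\bar\hh,\bar\vv$, where
$X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. These four
matrices are diagonal in a common orthonormal basis, with eigenvalues
\[
(\zeta_{\alpha1},\zeta_{\alpha2})=(1,1),\ (1,-1),\ (-1,-1),\ (-1,1).
\]
Identifying $s$ with the diagonal matrix $\zeta$ of these $2n$ signs, we obtain
\begin{equation}
m_j(s)=p^{\,\bar n(s)}\det(1-O\zeta)
\label{det}
\end{equation}
with a real orthogonal matrix $O$ which depends on $j$ but not on $s$.

Let $P_j$ be the measure on $(s,u)$ obtained from $P$ by replacing $m$ by $m_j$
without changing the normalizing constant. A bond configuration with $n_0$
deleted plaquettes consists of closed loops and of $2n_0$ open paths, possibly
single sites, which start at the sinks of these plaquettes. Counting spins gives
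\begin{equation}
P(\eta)=\mathrm{const}\times(1-p)^{n-n_0}(4p)^{n_0}
\prod_{\ell\text{ closed}}\big(1-\chi(c(\ell))\big).
\label{bond}
\end{equation}
The determinant (\ref{det}) is affine in each sign. Summing over the states of a
deleted plaquette therefore gives a factor 4 and puts its block equal to zero.
Thus $P_j(\eta)$ is (\ref{bond}) with $\chi_j$ and the same constant, that is,
\begin{equation}
P_j(\eta)=
\begin{cases}
0&\text{if $\eta$ has a closed loop of class $j$,}\\
P(\eta)&\text{otherwise.}
\end{cases}
\label{restrict}
\end{equation}

For $p\le\theta<1$, under either measure, $y^\theta$ arises from $\eta$ by
erasing entries independently with probability
\begin{equation}
r=(\theta-p)/(1-p).
\label{r}
\end{equation}
Hence $P_j(y^\theta=y)\le P(y^\theta=y)$ for every $y$. It follows that
\begin{equation}
P_j(y^\theta=y,\,s_\alpha=a)\le P(y^\theta=y,\,s_\alpha=a),\qquad a=\hh,\vv .
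\label{dom}
\end{equation}
This is immediate if $y_\alpha\neq0$. If $y_\alpha=0$, each side is
$\theta/(1-\theta)$ times the weight of the configuration in which $y_\alpha$
has been replaced by $a$.

\section{Bounds on correlations of plaquettes}

Conditioning on $y^\theta=y$ fixes both signs of a plaquette with
$y_\alpha\ne0$. Any other plaquette gets the weight $\theta$ or $p$ according as
$\zeta_{\alpha1}=1$ or $-1$. The conditioned and normalized measure $P_j$ is
therefore proportional to
\begin{equation}
\det(1-O\zeta)\prod_{i=1}^{2n}(1+\lambda_i\zeta_i),\qquad|\lambda_i|\le1 .
\label{family}
\end{equation}
\emph{For every distribution of this form and all real functions $g_\alpha$,}
\begin{equation}
\Big|\Big\langle\prod_\alpha g_\alpha(s_\alpha)\Big\rangle\Big|
\le\prod_\alpha\langle g_\alpha^2\rangle^{1/2}.
\label{holder}
\end{equation}
This has the form of Finner's inequality for product measures \cite{fi}. Related
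bounds for single variables of determinantal measures occur in Ref.~\cite{aa}.
Here we need arbitrary functions of two signs, with no loss in the exponent.

By continuity it suffices to prove (\ref{holder}) for $|\lambda_i|<1$. Regard
$\lambda$ and a set of variables $x_i$ as diagonal matrices, and put
$A=1-O\lambda$, which is invertible, and $B=\lambda-O$. Averaging column by
column gives
\[
2^{-2n}\sum_\zeta\det(1-O\zeta)\prod_i(1+\lambda_i\zeta_i)(1+x_i\zeta_i)
=\det(A+Bx).
\]
With $G=(1-\lambda^2)^{-1}$ one finds $AGA^T-BGB^T=1-OO^T=0$. Thus
$M=G^{-1/2}A^{-1}BG^{1/2}$ is orthogonal and
$\langle\prod_i(1+x_i\zeta_i)\rangle=\det(1+Mx)$. In other words,
$\langle\prod_{i\in S}\zeta_i\rangle$ is the determinant whose columns are
$Me_i$ for $i\in S$ and the unit vectors $e_i$ otherwise.

To a function $g=a_0+a_1\zeta_1+a_2\zeta_2+a_3\zeta_1\zeta_2$ of one plaquette
we assign the bivector
\[
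\omega=a_0\,e_1\wedge e_2+a_1\,Me_1\wedge e_2+a_2\,e_1\wedge Me_2
+a_3\,Me_1\wedge Me_2 .
\]
The left side of (\ref{holder}) is then
$\|\omega_1\wedge\dots\wedge\omega_n\|$. We have
$\langle\zeta_i\rangle=M_{ii}$ and
$\langle\zeta_1\zeta_2\rangle=M_{11}M_{22}-M_{12}M_{21}$. Since $Me_1,Me_2$ are
orthonormal, expanding the norm gives
\[
\|\omega\|^2=\langle g^2\rangle-(a_1M_{21}-a_2M_{12})^2\le\langle g^2\rangle .
\]

It remains to show $\|\omega\wedge\Psi\|\le\|\omega\|\,\|\Psi\|$ for any
multivector $\Psi$. As $\omega$ involves only four vectors, it has the normal
form $b\,f_1\wedge f_2+b'f_3\wedge f_4$ with orthonormal $f_i$. The exterior
algebra is the tensor product of that of their span and that of its orthogonal
complement, so only the first factor matters. On degrees 0, 1, 2 of this factor,
multiplication by $\omega$ has norm $\|\omega\|$, $\max(|b|,|b'|)$,
$\|\omega\|$, respectively. On higher degrees it vanishes. This proves
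(\ref{holder}).

We now express this in terms of entropy. For a given distribution and $f\ge0$
put
\begin{align}
D(a,b)&=a\ln(a/b)-a+b\ \ge0,\nonumber\\
\Ent f&=\langle D(f,\langle f\rangle)\rangle=\min_b\langle D(f,b)\rangle,
\nonumber\\
I(f)&=\sum_\alpha\sum_{a=\hh,\vv}\mathrm{Prob}(s_\alpha=a)\,
D\big(\langle f|s_\alpha=a\rangle,\langle f\rangle\big).
\label{I}
\end{align}
By a standard duality \cite{cc}, (\ref{holder}) implies
\begin{equation}
I(f)\le2\Ent f .
\label{two}
\end{equation}
Indeed, let $\langle f\rangle=1$ and $f_\alpha=\langle f|s_\alpha\rangle$.
Jensen's inequality gives
\[
\tfrac12\sum_\alpha\Ent f_\alpha-\Ent f
=\Big\langle f\ln\frac{\prod_\alpha f_\alpha^{1/2}}{f}\Big\rangle
\le\ln\Big\langle\prod_\alpha f_\alpha^{1/2}\Big\rangle\le0,
\]
and $I(f)\le\sum_\alpha\Ent f_\alpha$.

For $\theta\ge p$, given $s$ and $y^\theta$, the $\eta_\alpha$ are independent,
with distributions depending only on $s_\alpha$ and $y^\theta_\alpha$. Averaging
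$g_\alpha(\eta_\alpha)$ over them does not increase its mean square. Hence for
the conditioned $P_j$, \emph{(\ref{holder}) and (\ref{two}) also hold with
$\eta$ in place of $s$.}

For the true model a weaker bound is enough. \emph{If $p\le\theta<1$, the
distribution $\kappa=P(\,\cdot\,|y^\theta=y)$ satisfies}
\begin{equation}
I(f)\le120\Ent f
\label{true}
\end{equation}
\emph{for all functions $f\ge0$ of the spins.}

Averaging $f$ at fixed $s$ preserves $I$ and does not increase $\Ent$. We may
thus take $f=1+\phi(s)$ with $\kappa(\phi)=0$. Let $\Phi(x)=D(1+x,1)$ and
$J(\phi)=I(1+\phi)$, both of which are convex. The ratio
$\Phi(x)/x^2=\int_0^1(1-t)(1+tx)^{-1}dt$ is decreasing. It equals $1$ at
$x=-1$, equals $1/2$ at $x=0$, and exceeds $1/4$ at $x=3$. Therefore
\begin{equation}
\Phi(x)\le72\,\Phi(x/6)\quad(x\ge-1),\qquad
\Phi(-x/3)\le\Phi(x)\quad(-1\le x\le3).
\label{elem}
\end{equation}

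Suppose first that $\phi$ vanishes whenever $s$ has a loop of class $j$. Let
$\kappa_j=P_j(\,\cdot\,,y^\theta=y)/P(y^\theta=y)$. By (\ref{agree}) it agrees
with $\kappa$ on the support of $\phi$. Multiplying (\ref{two}) by its total
mass gives
\[
\sum_{\alpha,a}\kappa_j(s_\alpha=a)\,
\Phi\Big(\frac{\kappa(\phi\,1_{s_\alpha=a})}{\kappa_j(s_\alpha=a)}\Big)
\le2\kappa(\Phi(\phi)).
\]
Since $t\,\Phi(x/t)$ is nonincreasing in $t$, (\ref{dom}) allows us to replace
$\kappa_j$ by $\kappa$. For such $\phi$ we thus have
\begin{equation}
J(\phi)\le2\kappa(\Phi(\phi)).
\label{piece}
\end{equation}

For general $\phi$ let $\mathcal B$ and $\mathcal C$ be the sets of $s$ in which
the two least probable nonzero classes occur, and let $\mathcal A$ be the rest.
Then $\kappa(\mathcal A)\ge\kappa(\mathcal C)$ and $\kappa(\mathcal A)\ge1/3$,
so that $k=\kappa(\phi1_{\mathcal C})/\kappa(\mathcal A)$ lies in $[-1,3]$. We
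split $\phi$ into
\[
\phi_1=\phi1_{\mathcal C}-k1_{\mathcal A},\qquad
\phi_2=\phi1_{\mathcal A\cup\mathcal B}+k1_{\mathcal A}.
\]
Both have mean zero, are at least $-3$, and vanish on one class. By
(\ref{elem}), convexity, and (\ref{piece}),
\begin{align*}
J(\phi)&\le72J(\phi/6)\le36\big[J(\phi_1/3)+J(\phi_2/3)\big]\\
&\le72\,\kappa\big(\Phi(\phi_1/3)+\Phi(\phi_2/3)\big)
\le72\big[\tfrac13\kappa(\Phi(\phi))+\tfrac43\kappa(\mathcal A)\Phi(k)\big].
\end{align*}
Finally $\kappa(\mathcal A)\Phi(k)\le\kappa(\Phi(\phi)1_{\mathcal C})$ by
Jensen's inequality and $\kappa(\mathcal A)\ge\kappa(\mathcal C)$. This gives
(\ref{true}).

\section{Entropy decay and spectral properties}

To prove (\ref{main}) write $\nu=f\mu$, where by continuity we may assume $f>0$.
Put
\[
F=E[f|\eta],\qquad f_\theta=E[f|y^\theta],\qquad R(\theta)=E\,D(f,f_\theta).
\]
Then $\Ent f=R(p)+\Ent F$, and (\ref{W}) gives $K(\nu W)=\Ent Wf\le\Ent F$. It
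is thus sufficient to show $R(p)\ge\gamma\Ent f$.

The identity underlying the localization method \cite{ce} here reads
\begin{equation}
\theta R'(\theta)=E\,I(f\,|\,y^\theta),
\label{flow}
\end{equation}
with $I$ evaluated in the conditioned distribution. To derive it, note that
$y^\theta$ arises from $y^{\theta-\epsilon}$ by independent erasures, so that
$R(\theta)-R(\theta-\epsilon)=E\,D(f_{\theta-\epsilon},f_\theta)$. Given
$y^\theta=y$ with $y_\alpha=0$, the entry $a$ appears at $\alpha$ with
probability $(\epsilon/\theta)P(s_\alpha=a|y)$. If it is the only new entry, the
conditional mean becomes $E[f|y,s_\alpha=a]+O(\epsilon)$. The cases of no new
entry and of several new entries contribute $O(\epsilon^2)$. Plaquettes with
$y_\alpha\ne0$ do not contribute to $I$, and (\ref{flow}) follows.

Since $R(\theta)$ is the mean of the conditioned entropies, (\ref{true}) gives
$\theta R'\le120R$. As $R$ is continuous at $\theta=1$, we obtain
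\begin{equation}
R(p)\ge(p/\theta)^{120}R(\theta),\qquad p\le\theta\le1 .
\label{short}
\end{equation}
We use this only for $\theta$ close to $p$. The remaining range is covered by
the sharper bound (\ref{two}), applied to the bonds.

For $\theta\ge p$ one has $R(\theta)=R(p)+S$, where
\[
S=E\,D(F,E[F|y^\theta])=\min_g E\,D(F,g(y^\theta)).
\]
By (\ref{restrict}) and $D\ge0$, replacing $P$ by $P_j$ cannot increase this
minimum. Call the resulting quantity $S_j$ and regard it as a function of the
erasing probability (\ref{r}). The derivation of (\ref{flow}) applies with
$\eta,F,r$ in place of $s,f,\theta$. The bond version of (\ref{two}) then gives
$r\,dS_j/dr\le2S_j$. Integrating up to $r=1$, where everything is erased, we get
\begin{equation}
S\ge r^2\min_b\sum_\eta P_j(\eta)D(F(\eta),b)\qquad\text{for each }j.
\label{sector}
\end{equation}

Two of these bounds together control $\Ent F$. Divide the bond configurations
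into $\mathcal A,\mathcal B,\mathcal C$ as before, now by the class of their
closed loops, so that $P(\mathcal B),P(\mathcal C)\le P(\mathcal A)$. Let $b$
and $b'$ be the means of $F$ on $\mathcal A\cup\mathcal B$ and
$\mathcal A\cup\mathcal C$, with the labels chosen such that $b\ge b'$. By
(\ref{restrict}) and (\ref{sector}),
\[
E[D(F,b)1_{\mathcal A\cup\mathcal B}]\le S/r^2,\qquad
E[D(F,b')1_{\mathcal A\cup\mathcal C}]\le S/r^2 .
\]
Because $D(x,b)\ge(\sqrt x-\sqrt b)^2$, the contributions of $\mathcal A$ show
that $P(\mathcal A)(\sqrt b-\sqrt{b'})^2\le4S/r^2$. Moreover
\[
D(x,b)=2D(x,b')-D(x,b'^2/b)+\frac{(b-b')^2}{b}
\le2D(x,b')+4(\sqrt b-\sqrt{b'})^2 .
\]
Using the last inequality on $\mathcal C$ yields
\[
\Ent F\le E\,D(F,b)\le(1+2+16)\,S/r^2 .
\]
Thus $R(\theta)=R(p)+S\ge(r^2/19)\Ent f$.

We now choose $\theta=\min(1,60p/59)$. Then $r\ge p/59$ and
$(p/\theta)^{120}\ge(59/60)^{120}>0.133$. From (\ref{short}),
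\[
R(p)\ge\frac{0.133}{19\cdot59^2}\,p^2\Ent f\ge2\times10^{-6}\,p^2\Ent f ,
\]
which proves (\ref{main}).

For (\ref{sharp}) we use the chain $\eta\to\sigma\to\eta'$, which has the same
nonzero eigenvalues as $W$. For any set $\mathcal E$ of bond configurations its
indicator as a trial function gives
\begin{equation}
\Delta\le\frac{\mathrm{Prob}(\eta\in\mathcal E,\ \eta'\notin\mathcal E)}
{P(\mathcal E)\,(1-P(\mathcal E))}.
\label{trial}
\end{equation}
The set $\{\eta_\alpha=a\}$, with $a$ the less probable of $\hh$ and $\vv$, is
left with probability $p$. This gives $\Delta\le2p$.

Next let $\mathcal E$ consist of the configurations with no entry $\vv$ and at
most one entry $0$. For $\eta\in\mathcal E$ all $s_\alpha$ but at most one equal
$\hh$. The exception cannot be $\vv$, for this would join two oppositely
directed rows to a contractible loop of satisfied links. Hence $\eta'$ has no
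entry $\vv$, and leaving $\mathcal E$ requires two deleted plaquettes in
$\eta'$. By (\ref{bond}) this has probability $O(p^2)$ at fixed $L$. The
configurations with all entries $\hh$ and with all entries $\vv$ keep positive
probability as $p\to0$. The denominator of (\ref{trial}) therefore stays
positive, and the second bound in (\ref{sharp}) follows.

\section{Cluster mechanism at zero temperature}

In a ground state every plaquette has exactly one unsatisfied link. We use the
height function $\psi$ of the associated domino tiling \cite{th}. Along a
horizontal link leaving an even site, or a vertical link leaving an odd site,
$\psi$ changes by $1$ if the link is satisfied and by $-3$ otherwise. Here the
parity of a site is that of $x_1+x_2$. We take $\psi\equiv0$ or $4$ modulo 8 at
the origin according to the spin there. Then $\psi$, up to a constant multiple
of 8, encodes the ground state. An allowed single flip changes it by $\pm4$ at
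one site. We call a state flat if $\psi$ is periodic. Local updates neither
enter nor leave the set of flat states.

\emph{From any ground state a cluster step leads to a flat state with
probability at least $L^{-1/2}$.} On the arcs of Sec.~III a satisfied link
changes $\psi$ by $+1$ for a right turn and by $-1$ for a left turn. A
noncontractible loop has equally many of both. The change of $\psi$ around it is
thus four times the number of its unsatisfied left turns minus four times the
number of its unsatisfied right turns. In particular it vanishes around the
clusters.

The clusters $\ell_1,\dots,\ell_{N_c}$ cut the torus into $N_c$ strips, where
$N_c$ is even \cite{kr} and at most $L$. The strips contain no sites, so each is
traversed by an unfrozen link. The shaded plaquette of this link has one frozen
link on each boundary, and an unfrozen link directed from $\ell_i$ to
$\ell_{i+1}$. The latter turns right exactly if the strip lies to the right of
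$\ell_i$. Since the two frozen links are antiparallel, the strip lies on the
same side of both its boundaries. These turns therefore alternate with $i$.

Joining the $N_c$ crossing links along the clusters gives a noncontractible loop
whose winding is independent of that of the clusters. The state is thus flat
exactly if equally many crossing links with even and with odd $i$ are
unsatisfied. Their total number is even, as the loop is unfrustrated, and after
the flips all even subsets are equally likely. The probability of a flat state
is therefore
\[
2^{1-N_c}\binom{N_c}{N_c/2}\ge N_c^{-1/2}\ge L^{-1/2}.
\]
The underlying relation between heights and cycles is known in the language of
Temperley's bijection \cite{dg}.

Let $Q$ be one Metropolis update at a random site. \emph{On the flat states its
gap is at least $1/(CL^{10})$.} To show this we adapt to the torus the coupling
and comparison arguments of Ref.~\cite{lrs}, using the beads of Ref.~\cite{lt}.
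Label the sites by $k=x_1+x_2$ and $i=\lfloor(x_1-x_2)/2\rfloor$, and write
$\psi=k-2i-4N(i,k)$. The conditions on $\psi$ become
\[
N(i,k+1)-N(i,k)\in\{0,1\},\qquad N(i,k)-N(i+1,k\pm1)\in\{0,1\},
\]
the second for odd $k$. The beads have positions
$q_{ij}=\min\{k:N(i,k)\ge j\}$. With $o(q)$ and $e(q)$ the largest odd and even
integers not exceeding $q$, the conditions are equivalent to
\[
q_{ij}\le o(q_{i+1,j}),\qquad q_{i+1,j}\le e(q_{i,j+1}).
\]
Flatness means $q_{i+L/2,j}=q_{ij}+L$ and $q_{i,j+L/2}=q_{ij}+2L$, which leaves
$L^2/4$ independent beads. Shifting $j$ by 2 does not change the spins. Moving a
bead by one unit is a single flip. With the others fixed, $q_{ij}$ ranges over
an interval of at most $2L$ points with ends
\[
q^-_{ij}=1+\max\big(e(q_{i-1,j}),o(q_{i+1,j-1})\big),\qquad
q^+_{ij}=\min\big(o(q_{i+1,j}),e(q_{i-1,j+1})\big).
\]

Consider the auxiliary chain $\tilde Q$ which places a random bead uniformly in
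its interval. We have
\[
q^+_{ij}+q^-_{i,j+1}=1+o(q_{i+1,j})+e(q_{i-1,j+1}),\qquad 1+o(q)+e(q)=2q .
\]
The sum of $q^++q^--2q$ over a period is therefore the same for all flat states.
For two coupled copies, $V=\sum(q'_{ij}-q_{ij})$ is thus a martingale.

Within the period $0\le i,j<L/2$ the positions vary by at most $3L$, and adding
$4L$ to all of them does not change the spins. Any two flat states can hence be
represented with $0\le q'-q\le10L$, so that initially $V\le3L^3$. We update the
same bead in both copies, order the union of the two intervals at random, and
take the first point of each. As $q^\pm$ are nondecreasing functions of the
array, this preserves $q\le q'$.

If $V>0$, some bead has both $q_{ij}<q'_{ij}$ and $q_{ij}<q^+_{ij}$. Otherwise
each differing bead would be blocked by a neighbor $(i+1,j)$ or $(i-1,j+1)$
which also differs and lies at most one unit higher. Along the resulting
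infinite sequence $q_{ij}-2i-4j$ would decrease without bound, although it is
periodic.

Updating such a bead changes $V$ with probability at least $1/2$. This is clear
if its interval in the second copy is a point. Otherwise the first point of the
union either lies in both intervals, making the difference zero, or fixes one
position and leaves the other uniform on at least two values. Thus the
increments of $V$ have variance at least $2/L^2$ while $V>0$, and modulus at
most $4L$.

We stop when $V=0$ or $V\ge12L^3$. By optional stopping the second case has
probability at most $1/4$, and the mean stopping time is at most
$(L^2/2)(12L^3+4L)\,3L^3$. The copies therefore meet within $CL^8$ steps with
probability at least $1/2$, and the gap of $\tilde Q$ is at least $1/(CL^8)$.
On an interval of at most $2L$ points,
$\sum(f(q)-\bar f)^2\le4L^2\sum(f(q+1)-f(q))^2$. Hence
$1-\tilde Q\le CL^2(1-Q)$ on the flat states, which gives the asserted gap.

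It remains to combine the two updates. A spin which can be flipped touches two
of the $L^2/2$ unsatisfied links, so at most half of the spins can be flipped
and $Q\ge0$. The sweep $W_M=Q^{L^2}$ thus has gap at least $1/(CL^8)$ on the
flat states. Let $g$ have mean zero, and let $\bar g$ be its mean on the flat
states. Then
\begin{align*}
\|g\|^2&\le L^{1/2}\sum_\sigma\sum_{\sigma'\text{ flat}}
\mu(\sigma)W(\sigma;\sigma')\,(g(\sigma)-\bar g)^2\\
&\le4L^{1/2}(g,(1-W)g)+2L^{1/2}\sum_{\sigma'\text{ flat}}
\mu(\sigma')(g(\sigma')-\bar g)^2\\
&\le CL^{17/2}\big[(g,(1-W)g)+(g,(1-W_M)g)\big].
\end{align*}
Put $g=Wf$. Since $W$ and $W_M$ have their spectra in $[0,1]$, the two terms in
the bracket are at most $\|f\|^2-\|g\|^2$ and $\|g\|^2-\|W_Mg\|^2$. With
$\|W_Mg\|\le\|g\|$ we arrive at
\[
\big(1+C^{-1}L^{-17/2}\big)\,\|W_MWf\|^2\le\|f\|^2
\]
for all $f$ of mean zero. The adjoint $WW_M$ has the same norm. This proves
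ergodicity and (\ref{zero}).

The bounds leave the exact dynamical exponent open. The correlation length grows
as $\xi\propto e^{2\beta}$ \cite{fo}. If relaxation times for $L\gg\xi$ scale as
$\xi^z$, then (\ref{main}) and (\ref{sharp}) give $2\le z\le4$ for the cluster
step alone with a fixed checkerboard, and $z\le4$ with Metropolis sweeps added.
The power in (\ref{zero}) is far above the measured values, which are below one
\cite{kbd,kr,ch}. We have thus not proved that the combined algorithm is faster
than local updating. Nor do the arguments cover the rule of flipping the largest
cluster \cite{kr}, for which (\ref{W}) does not hold.

\begin{thebibliography}{99}
\bibitem{sw} R.H. Swendsen and J.-S. Wang, Phys. Rev. Lett. {\bf 58}, 86 (1987).
\bibitem{gj} H. Guo and M. Jerrum, Ann. Appl. Probab. {\bf 28}, 1292 (2018).
\bibitem{bc} A. Blanca, P. Caputo, D. Parisi, A. Sinclair, and E. Vigoda,
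arXiv:2007.06931.
\bibitem{cj} X. Chen, Z. Ju, T. Miao, Y. Yin, and X. Zhang, arXiv:2604.10525.
\bibitem{kbd} D. Kandel, R. Ben-Av, and E. Domany, Phys. Rev. Lett. {\bf 65},
941 (1990); Phys. Rev. B {\bf 45}, 4700 (1992).
\bibitem{kr} W. Kerler and P. Rehberg, arXiv:cond-mat/9401063.
\bibitem{ch} P.D. Coddington and L. Han, arXiv:cond-mat/9402030.
\bibitem{ce} Y. Chen and R. Eldan, arXiv:2203.04163.
\bibitem{cf} X. Chen, W. Feng, Y. Yin, and X. Zhang, \emph{Rapid mixing of
Glauber dynamics via spectral independence for all degrees}, Proc. FOCS 2021.
\bibitem{ka} P.W. Kasteleyn, Physica {\bf 29}, 1329 (1963).
\bibitem{kw} M. Kac and J.C. Ward, Phys. Rev. {\bf 88}, 1332 (1952).
\bibitem{fi} H. Finner, Ann. Probab. {\bf 20}, 1893 (1992).
\bibitem{aa} Y. Alimohammadi, N. Anari, K. Shiragur, and T.-D. Vuong,
\emph{Fractionally log-concave and sector-stable polynomials}, Proc. STOC 2021.
\bibitem{cc} E.A. Carlen and D. Cordero-Erausquin, arXiv:0710.0870.
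\bibitem{th} W.P. Thurston, Amer. Math. Monthly {\bf 97}, 757 (1990).
\bibitem{dg} J. Dub\'edat and R. Gheissari, arXiv:1407.6227.
\bibitem{lrs} M. Luby, D. Randall, and A. Sinclair, SIAM J. Comput. {\bf 31},
167 (2001); D. Randall and P. Tetali, J. Math. Phys. {\bf 41}, 1598 (2000).
\bibitem{lt} B. Laslier and F.L. Toninelli, arXiv:1210.5456.
\bibitem{fo} G. Forgacs, Phys. Rev. B {\bf 22}, 4473 (1980); J. Lukic,
E. Marinari, and O.C. Martin, Europhys. Lett. {\bf 73}, 779 (2006).
\end{thebibliography}
\end{document}
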